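\documentclass[prl,nofootinbib,twocolumn]{revtex4}
\def\mysection#1{{\bf #1.} }
\usepackage{amssymb,amsmath}
\newcommand{\Neff}{N_{\rm eff}}

\begin{document}

\title{\boldmath 2 Higgs or $N$ Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We bound the fermion couplings of the light Higgs boson in models with any number $N$ of doublets and softly broken $PQ$ symmetries. The results hold at tree level, to all orders in the soft breaking and in $m_h/M$, where $M$ is the lowest heavy-doublet mass. Unless the signs of the soft terms are frustrated, a chain of doublets is extremal. The factor $(1-m_h^2/M^2)^{-1}$ in the two-doublet formula of Blum and D'Agnolo is then raised at most to the power $N-1$, and for any $N$ this power grows at most like $\frac12\ln\tan\beta$. With frustration, three doublets suffice for an effect linear in $\tan\beta$. Explicit models saturate the bounds, in one case up to a factor $1-\mathcal O(m_h^4/M^4)$. In unfrustrated supersymmetric models we fix the sign of the effect for any number of Higgs pairs.
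\end{abstract}

\maketitle

\noindent
\mysection{Introduction}
Suppose that a coupling of the 125~GeV Higgs boson to fermions is found to differ from its Standard Model (SM) value. The LHC has so far seen agreement at roughly the ten percent level~\cite{LHC}, and a lepton collider would test the bottom and tau couplings to about one percent~\cite{deBlas}. The first question would be how heavy the particles responsible can be. We answer it for CP-conserving models with $N$ Higgs doublets (NHDMs) whose $PQ$ symmetries are broken only softly.

For two doublets an answer was given by Blum and D'Agnolo~\cite{BD}, following Refs.~\cite{GH,MTW,Randall}. In a type-II model with small, soft $PQ$ breaking they found that the bottom coupling, in SM units, is
\begin{equation}\label{eq:BD}
r_b\approx\frac{1-\lambda_{35}v^2/m_H^2}{1-m_h^2/m_H^2}\,,
\end{equation}
where $\lambda_{35}$ is a quartic coupling and $v=246$~GeV. The ratio $\tan\beta$ does not appear. A visible deviation therefore signals either a light second doublet or hard $PQ$ breaking.

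The two-doublet problem is by now well understood. Its effective theory has been carried to dimension eight~\cite{Dawson} and to all orders in the light field~\cite{Banta}, and coupling deviations have been converted into mass limits by parameter scans~\cite{KTYY}. Less is known for $N>2$, the case relevant to flavor models with private or sequentially induced vacuum expectation values (VEVs)~\cite{Private,Sequential}. There one has exact expressions in terms of mixing matrices~\cite{Yagyu}, together with sum rules and Cauchy--Schwarz bounds~\cite{Bento}. Combined with the decoupling estimate for the mixing, these allow $|r_b-1|\sim\tan\beta\,\lambda v^2/M^2$. They leave open whether the lesson of Eq.~(\ref{eq:BD}) survives the addition of more doublets.

We show that this is decided by the signs of the soft terms, and we find the largest possible deviation in each case. Our tools come from other fields: a level-set comparison in the spirit of Ref.~\cite{Talenti}, the theory of loaded strings~\cite{GK}, and exponential weights as in Ref.~\cite{CT}. One of our bounds, Eq.~(\ref{eq:PA}), is a counterpart of known theorems on hitting and mixing times of reversible Markov chains~\cite{KM,Miclo}. We give a direct proof of it. To our knowledge none of the bounds below has been obtained for Higgs couplings.

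\noindent
\mysection{NHDM analysis}
Take doublets $H_i\sim(1,2)_{+1/2}$, $i=1,\dots,N$, and let each fermion obtain its mass from one of them. The general CP-conserving potential whose quartic terms respect the $Z_2^N$ subgroup of the $PQ$ symmetries is
\begin{align}\label{eq:V}
V&=\sum_{i,j}\Big[m_{ij}^2H_i^\dag H_j+\frac{\lambda_{ij}}{2}|H_i|^2|H_j|^2\Big]\nonumber\\
&+\sum_{i<j}\Big[\lambda'_{ij}|H_i\sigma_2H_j|^2+\lambda''_{ij}({\rm Im}\,H_i^\dag H_j)^2\Big],
\end{align}
with real symmetric coefficients. For $N=2$, $\lambda_{12}=\lambda_{35}$. We work at tree level in a CP-conserving vacuum $\langle H_i^0\rangle=v_i/\sqrt2$, with $v_i>0$, and define
\begin{equation}
p_i=\frac{v_i^2}{v^2}\,,\qquad \tan^2\beta_i=\frac{1-p_i}{p_i}\,,\qquad\sum_ip_i=1\,.
\end{equation}
The CP-even mass matrix is
\begin{align}\label{eq:L}
\mathcal M^2_{ij}&=L_{ij}+\lambda_{ij}v_iv_j\,,\nonumber\\
L&=m^2+{\rm diag}\Big(\frac12\sum_k\lambda_{ik}v_k^2\Big)\,,
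\end{align}
and stationarity means $L\vec v=0$. We denote the other eigenvalues of $L$ by $M_1^2\le\dots\le M_{N-1}^2$, and assume throughout that $M_1^2>m_h^2>0$.

The $M_k$ are exactly the pseudoscalar masses when $\lambda''=0$. In general $|m_{A_k}^2-M_k^2|\le\frac12v^2\max|\lambda''_{ij}|$. When one VEV dominates, the $M_k$ also approach the heavy CP-even masses.

Let $x$ be the unit eigenvector of $\mathcal M^2$ that describes $h$. Fermions attached to $H_i$ have the coupling $r_i=x_i/\sqrt{p_i}$ in SM units, and the gauge bosons have $r_V=\sum_ip_ir_i$, which we take positive. It is convenient to use
\begin{equation}\label{eq:defs}
\delta_i=\frac{r_i}{r_V}-1,\quad
\ell_i=\frac{v^2}{m_h^2r_V}\sum_j\lambda_{ij}p_jr_j,\quad f_i=1-\ell_i.
\end{equation}
The ratio $r_i/r_V$ can be measured without knowing the Higgs width. The number $\ell_i$ is the quartic coupling of $H_i$ to the light Higgs, in units of the SM quartic $m_h^2/v^2$. If $v_N\to v$, it tends to $\lambda_{iN}v^2/m_h^2$. Since $\sum_jp_jr_j^2=1$, we always have
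\begin{equation}\label{eq:ell}
|\ell_i|\le\frac{v^2\max|\lambda_{jk}|}{m_h^2r_V}\,,
\end{equation}
however small the VEVs are.

Multiplying the $i$th row of $\mathcal M^2x=m_h^2x$ by $\sqrt{p_i}/r_V$ and using $L\vec v=0$ gives the exact equation
\begin{align}\label{eq:master}
\sum_{j\ne i}w_{ij}(\delta_i-\delta_j)&=m_h^2\,p_i\,(\delta_i+f_i)\,,\\
w_{ij}&=-m_{ij}^2v_iv_j/v^2\,.\nonumber
\end{align}
By definition $\sum_ip_i\delta_i=0$, and summing Eq.~(\ref{eq:master}) gives $\sum_ip_if_i=0$. For any $x_i=\sqrt{p_i}\,\psi_i$ we also have
\begin{equation}\label{eq:form}
x^TLx=\sum_{i<j}w_{ij}(\psi_i-\psi_j)^2\,.
\end{equation}
The doublets thus form an electrical network with conductances $w_{ij}$.

We call the vacuum \emph{unfrustrated} if all $w_{ij}\ge0$. This is often automatic. Suppose the product of the $-m_{ij}^2$ around every closed loop of soft terms is positive. Field signs can then be chosen so that $m_{ij}^2\le0$ for all $i\ne j$. Replacing $v_i$ by $|v_i|$ would lower the energy if any $w_{ij}$ were negative, so the deepest real vacuum is unfrustrated. This covers $N=2$ and every pattern of soft terms without loops.

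An unfrustrated network can be replaced by a chain. List the distinct values of $\delta_i$ as $\delta_{(1)}>\dots>\delta_{(n+1)}$, where $n\le N-1$. (If $n=0$, all $\delta_i$ vanish.) Let $S_k$ be the set of doublets with $\delta_i\ge\delta_{(k)}$. The current leaving $S_k$ is
\begin{equation}\label{eq:flux}
F_k=\!\!\sum_{i\in S_k,\,j\notin S_k}\!\!w_{ij}(\delta_i-\delta_j)=m_h^2\sum_{i\in S_k}p_i(\delta_i+f_i)\,.
\end{equation}
It is positive for $k\le n$, since otherwise the network would be disconnected and $L$ would have a second zero mode. Define
\begin{equation}\label{eq:c}
c_k=\frac{F_k}{\delta_{(k)}-\delta_{(k+1)}}\,.
\end{equation}
If $\psi$ takes the value $\psi_{(k)}$ on the doublets of level $k$, the Cauchy--Schwarz inequality gives, for $k<l$,
\begin{equation*}
\frac{(\psi_{(k)}-\psi_{(l)})^2}{\delta_{(k)}-\delta_{(l)}}\le\sum_{m=k}^{l-1}\frac{(\psi_{(m)}-\psi_{(m+1)})^2}{\delta_{(m)}-\delta_{(m+1)}}\,.
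\end{equation*}
Multiplying by $w_{ij}(\delta_i-\delta_j)\ge0$ and summing over pairs,
\begin{equation}\label{eq:compare}
\sum_{i<j}w_{ij}(\psi_i-\psi_j)^2\le\sum_{k=1}^nc_k(\psi_{(k)}-\psi_{(k+1)})^2\,.
\end{equation}
Consider the chain whose sites are the levels, each carrying its total weight $p$, and whose links are the $c_k$. It carries the same currents, so it solves Eq.~(\ref{eq:master}) with the same $\delta$ and with $f$ averaged over each level. By Eq.~(\ref{eq:compare}) and the min-max principle, its masses obey
\begin{equation}\label{eq:heavier}
\hat M_k\ge M_k\,,\qquad k=1,\dots,n\,.
\end{equation}

When the $r_i$ are distinct, the chain is itself an NHDM. It is obtained by adding $\sum(\hat L-L)_{ij}H_i^\dag H_j$ to $V$, where $\hat L$ is the matrix of the chain. This term is nonnegative and vanishes in the vacuum, so a global minimum remains global and no scalar mass decreases. Hence, \emph{among all unfrustrated models with given VEVs, quartic couplings, $m_h$ and distinct $r_i$, the chain~(\ref{eq:c}) maximizes every heavy mass at once.}

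We can now give the bounds, which are proved in the first appendix. Choose $f_\pm>0$ such that $-f_-\le f_j\le f_+$ for all $j$; Eq.~(\ref{eq:ell}) provides one choice. Then, for every doublet,
\begin{equation}\label{eq:main}
\pm\Big(\frac{r_i}{r_V}-1\Big)\le f_\pm\,(P-1)\,,
\end{equation}
where $P$ may be any of the three quantities below that applies. They involve
\begin{equation}
\kappa^2=1-\frac{m_h^2}{M_1^2}\,,\quad T=\max\Big\{1,\sqrt{\frac{f_\mp}{f_\pm}}\,\tan\beta_i\Big\}\,,
\end{equation}
with signs correlated as in Eq.~(\ref{eq:main}).

(A) In an unfrustrated vacuum, whatever the VEVs,
\begin{equation}\label{eq:PA}
P_A=\prod_{k=1}^{N-1}\Big(1-\frac{m_h^2}{M_k^2}\Big)^{-1}.
\end{equation}

(B) In an unfrustrated vacuum with $N\ge3$, whatever the masses above $M_1$,
\begin{equation}\label{eq:PB}
P_B=\frac{T}{\kappa^2}\,e^{-(N-2)\gamma(\Delta_0)}\,,\qquad\Delta_0=\frac{\ln T}{N-2}\,,
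\end{equation}
where $\gamma(\Delta)$ is defined by $\sinh(\gamma/2)=\kappa\sinh(\Delta/2)$. A simpler consequence, equal to it at first order in $m_h^2/M_1^2$, is
\begin{align}
P_B&\le\Big(1-\frac{m_h^2}{M_1^2}\Big)^{-\Neff},\label{eq:simple}\\
\Neff&=1+(N-2)\tanh\frac{\ln T}{2(N-2)}\nonumber\\
&\le\min\Big\{N-1,\;1+\frac12\ln T\Big\}.\label{eq:Neff}
\end{align}
For $N=2$ we set $\Neff=1$, in agreement with (A).

(C) For arbitrary signs of the soft terms,
\begin{equation}\label{eq:PC}
P_C=1+\frac{1+T}{2}\,\frac{m_h^2}{M_1^2-m_h^2}\,.
\end{equation}
The gauge coupling obeys, again for arbitrary signs,
\begin{equation}\label{eq:rV}
\frac1{r_V^2}-1=\sum_jp_j\delta_j^2\le\frac{f_+f_-m_h^4}{(M_1^2-m_h^2)^2}\,.
\end{equation}

The bounds (A)--(C) leave essentially no room for improvement. In the second appendix we construct potentials in which the vacuum is the global minimum and $h$ is the lightest scalar, for any $f_\pm$ and any $M_1^2>m_h^2(1+f_+f_-)$. They attain (A) for every $N$ and every nondegenerate spectrum. For every $T>1$ they approach (C) arbitrarily closely with $N=3$. For every $T>1$ and $N\ge3$ they attain (B) up to a factor in $P$ no smaller than
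\begin{equation}\label{eq:gap}
\frac{4\kappa}{(1+\kappa)^2}=1-\frac{m_h^4}{16M_1^4}+\dots
\end{equation}
In particular, the coefficient $\Neff$ is optimal.

Bound (A) is saturated because of an exact formula. For any chain $H_1-H_2-\dots-H_N$ with $\ell_1=\dots=\ell_{N-1}=\ell$,
\begin{equation}\label{eq:chain}
\frac{r_1}{r_V}=\ell+(1-\ell)\prod_{k=1}^{N-1}\Big(1-\frac{m_h^2}{M_k^2}\Big)^{-1}.
\end{equation}
Equation~(\ref{eq:BD}) is the case $N=2$, $v_2\to v$, for which $\ell=\lambda_{35}v^2/m_h^2$. The models that nearly saturate (B) are chains whose small VEVs form an approximately geometric sequence, as in the clockwork mechanism~\cite{Clockwork}.

The difference between (B) and (C) has a simple origin. Without frustration, a small VEV is a sum of positive products of mixing factors. Each factor depends on $h$ at relative order $v^2/M^2$, and these effects add up along a chain, as the powers do in Higgs-dependent Yukawa couplings~\cite{GL}. With frustration, a VEV can be small because two terms cancel. If they depend on $h$ differently, the cancellation does not carry over to the coupling.

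Inverting Eq.~(\ref{eq:simple}), a measured deviation in an unfrustrated model requires
\begin{equation}\label{eq:mass}
M_1^2\le\frac{m_h^2}{1-(1+|\delta_i|/f_\pm)^{-1/\Neff}}\,.
\end{equation}
Table~\ref{tab} evaluates this for $|\lambda_{ij}|\le1$ and $r_V\simeq1$, where Eq.~(\ref{eq:ell}) allows the choice $f_\pm=4.9$. The effect of the logarithm is largest for light fermions. An electron with a private doublet and a unit Yukawa coupling has $\tan\beta_e=3.4\times10^5$. For the same quartics and $M_1\ge1$~TeV we find $\Neff\le7.4$ and $|\delta_e|\lesssim0.6$, for any number of doublets. The bound linear in $\tan\beta$ would allow $10^4$.

\begin{table}[t]
\begin{tabular}{l|cccc|c}
 &\multicolumn{4}{c|}{unfrustrated}&any signs\\
$N$&2&3&4&any&any\\\hline
$\Neff$ or $(1+T)/2$&1&1.96&2.50&2.96&25.5\\
$M_1$ below [TeV]&2.8&3.9&4.4&4.8&14
\end{tabular}
\caption{Upper limits on $M_1$ implied by $|\delta_i|\ge1\%$, for $\tan\beta_i\le50$ and $|\lambda_{jk}|\le1$. The entries follow from Eqs.~(\ref{eq:mass}) and~(\ref{eq:PC}). Optimality refers to a given range of the $\ell_j$, so we do not claim that the entries are reached with $|\lambda_{jk}|\le1$.}
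\label{tab}
\end{table}

The bounds~(\ref{eq:main}) use only Eqs.~(\ref{eq:master}) and~(\ref{eq:form}). They therefore survive the addition of singlets or higher operators that couple to the doublets through the $|H_i|^2$. These only change the definition of $\ell_i$ to $m_h^2r_V\ell_i=v\,dL_{ii}/dh$. Hard breaking can be absorbed in $\ell_i$ too, but it spoils Eq.~(\ref{eq:ell}). For $N=2$ and $v_2\to v$, the coupling $\lambda_7$ of Ref.~\cite{BD} adds $\lambda_7v^3/(m_h^2v_1)$ to $\ell$, and Eq.~(\ref{eq:chain}) then reproduces the $\lambda_7$ term found there.

The two cases distinguished in Ref.~\cite{BD} thus become three:
\begin{enumerate}
\item With hard $PQ$ breaking, the deviation can be enhanced by $\tan\beta$~\cite{GH,Randall}.
\item With soft breaking that is frustrated, it can again be enhanced by $\tan\beta$, up to Eq.~(\ref{eq:PC}). This needs $N\ge3$.
\item With soft breaking that is unfrustrated, a deviation requires a light doublet. At leading order, additional doublets raise the mass limit by at most $\sqrt{\Neff}$.
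\end{enumerate}

\noindent
\mysection{Supersymmetric examples}
Consider the MSSM with any number of Higgs pairs; the case of two pairs was studied in Refs.~\cite{FourHiggs}. Let the top and bottom quarks couple to $H_t$ and $H_b$. We conjugate the down-type doublets and set $\eta_i=+1$ for up type and $\eta_i=-1$ for down type. The $\mu$ terms and the soft terms contribute only to $m_{ij}^2$, while the $D$-terms give
\begin{equation}
\lambda_{ij}=\frac{m_Z^2}{v^2}\,\eta_i\eta_j\,,\qquad\lambda''_{ij}=0\,.
\end{equation}
Thus $M_k=m_{A_k}$. We allow an arbitrary shift of $\lambda_{tt}$, which represents the top--stop loops that raise $m_h$. We neglect other loop effects, including hard $PQ$ breaking and corrections to the bottom Yukawa coupling, which can matter at large $\tan\beta$.

For $i\ne t$, Eq.~(\ref{eq:defs}) gives
\begin{equation}\label{eq:susyl}
m_h^2r_V|\ell_i|=m_Z^2\Big|\sum_j\eta_jp_jr_j\Big|\le m_Z^2\,.
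\end{equation}
Assume an unfrustrated vacuum with $p_tm_{A_1}^2>m_h^2$ and $r_t>m_Z^2/m_h^2\simeq0.53$, the latter being required by the data. The vector $\xi_i=\sqrt{p_i}\,(r_i-r_t)$, $i\ne t$, satisfies
\begin{equation}\label{eq:xi}
\big[(L'-m_h^2)\xi\big]_i=\sqrt{p_i}\,m_h^2\,(r_t-r_V\ell_i)>0\,,
\end{equation}
where $L'$ is $L$ with row and column $t$ removed. Since $(\vec v\cdot\xi)^2\le v^2(1-p_t)|\xi|^2$, the eigenvalues of $L'$ are at least $p_tm_{A_1}^2$. So $L'-m_h^2$ is positive definite with nonpositive off-diagonal entries. Its inverse then has nonnegative entries, and $\xi_i\ge0$. Dropping the off-diagonal terms in row $b$ of Eq.~(\ref{eq:xi}), and using $L_{bb}\le m_{A_{N-1}}^2$, we obtain
\begin{equation}\label{eq:susylow}
r_b-r_t\ge\frac{m_h^2r_t-m_Z^2}{m_{A_{N-1}}^2-m_h^2}>0\,.
\end{equation}
The enhancement of the bottom coupling found for the MSSM in Ref.~\cite{BD} therefore persists, relative to the top coupling, for any number of pairs.

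It is also limited from above. From $\xi_i\ge0$ we have $r_V\ge r_t$, so Eq.~(\ref{eq:susyl}) gives $0<f_i\le f_+=1+m_Z^2/(m_h^2r_V)$ for $i\ne t$. The sum rule $\sum_jp_jf_j=0$ then gives $0>f_t\ge-f_+\tan^2\beta_t$. Hence $T=\tan\beta_b\tan\beta_t$, which equals one in the MSSM, and
\begin{equation}\label{eq:susyup}
r_b-r_V\le\Big(r_V+\frac{m_Z^2}{m_h^2}\Big)\bigg[\Big(1-\frac{m_h^2}{m_{A_1}^2}\Big)^{-\Neff}-1\bigg].
\end{equation}
For $m_{A_1}=1$~TeV and $T\le50$ the right side is at most about $7\%$, compared with $2.4\%$ in the MSSM.

\noindent
\mysection{Conclusions}
We have extended the relation between Higgs couplings and heavy Higgs masses from two doublets to any number, without expanding in the soft breaking. For unfrustrated soft terms, chains are extremal. The largest deviation exceeds the two-doublet one by a factor $\Neff$ at leading order, which is at most $N-1$ and at most logarithmic in $\tan\beta$. Frustrated soft terms form a second exception to the decoupling pattern of Eq.~(\ref{eq:BD}), besides hard breaking.

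If a deviation is measured and the scalars required by Eq.~(\ref{eq:mass}) are excluded, adding doublets with unfrustrated soft terms and quartics of the same size cannot explain it. Our results hold at tree level and assume CP conservation. We have not treated complex soft terms or general loop corrections.

\noindent
\mysection{Appendix: Proof of the bounds}
Equation~(\ref{eq:master}) is invariant under $(\delta,f)\to(-\delta,-f)$, so it suffices to prove the upper bounds.

\emph{Bound (C).} Let $a$ be the projection of $e_i/\sqrt{p_i}$ orthogonal to $\vec v$, where $e_i$ is the $i$th unit vector, and let $b_j=\sqrt{p_j}f_j$. Then $|a|=\tan\beta_i$ and $a\cdot b=f_i$. Also $|b|^2\le f_+f_-$, because $\sum_jp_j(f_+-f_j)(f_j+f_-)\ge0$. Equation~(\ref{eq:master}) reads $(L-m_h^2)(\sqrt p\,\delta)=m_h^2b$. This gives Eq.~(\ref{eq:rV}), and
\begin{equation}\label{eq:ab}
\delta_i=m_h^2\,a^T(L-m_h^2)^{-1}b\,.
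\end{equation}
On the space orthogonal to $\vec v$, the operator $2(M_1^2-m_h^2)(L-m_h^2)^{-1}-1$ has norm at most one. Therefore $2(M_1^2-m_h^2)\delta_i\le m_h^2(a\cdot b+|a||b|)\le m_h^2f_+(1+T)$, which is (C).

\emph{Reduction to a string.} Now let the vacuum be unfrustrated, and define
\begin{equation*}
s_k=\sum_{j\in S_k}p_j,\quad R_k=\sum_{j\in S_k}p_j\delta_j,\quad\Sigma_k=\sum_{j\in S_k}p_jf_j,
\end{equation*}
with $s_0=0$, $s_{n+1}=1$ and $R_0=R_{n+1}=0$. The linear interpolation $R(s)$ has slope $\delta_{(k)}$ on $(s_{k-1},s_k)$, so it is concave. With $\nu={\rm diag}(1/c_k)$, Eqs.~(\ref{eq:flux}) and~(\ref{eq:c}) become
\begin{align}\label{eq:string}
&(A-m_h^2\nu)R=m_h^2\nu\Sigma\,,\\
&(AR)_k=\frac{R_k-R_{k-1}}{s_k-s_{k-1}}-\frac{R_{k+1}-R_k}{s_{k+1}-s_k}\,.\nonumber
\end{align}
This describes a string with beads $\nu_k$ at the nodes $s_1,\dots,s_n$. The inverse $G^0=A^{-1}$ is $G^0_{kl}=s_k(1-s_l)$ for $k\le l$.

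Let $D$ be the $n\times(n+1)$ difference matrix and $\pi={\rm diag}(s_k-s_{k-1})$. Then $A=D\pi^{-1}D^T$, while the chain has the mass operator $\pi^{-1}D^T\nu^{-1}D$. The eigenvalues of $G^0\nu$ are therefore $\hat M_k^{-2}$. By Eq.~(\ref{eq:heavier}),
\begin{equation}\label{eq:Anu}
m_h^2\nu\preceq(1-\kappa^2)A\,,
\end{equation}
where $\preceq$ compares quadratic forms. It follows that $G=(A-m_h^2\nu)^{-1}=\sum_{j\ge0}(m_h^2G^0\nu)^jG^0$ converges and has positive entries.

Set $s_*=\min\{f_-/(f_++f_-),\,s_n\}$. If $s_*$ is not a node, add it as one with $\nu_*=0$. This preserves Eqs.~(\ref{eq:string}) and~(\ref{eq:Anu}) and the nonzero eigenvalues of $G^0\nu$. Since $\sum_jp_jf_j=0$, at each original node
\begin{equation*}
\Sigma_k\le\min\{f_+s_k,\,f_-(1-s_k)\}\le\frac{f_+G^0_{k*}}{1-s_*}\,.
\end{equation*}
Inserting this in $R=m_h^2G\nu\Sigma$ and using $m_h^2G\nu G^0=G-G^0$ gives $R_k\le f_+(G-G^0)_{k*}/(1-s_*)$.

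Let doublet $i$ lie on level $k$. If $k=n+1$, then $\delta_i\le0$ and there is nothing to prove. Otherwise let $o$ be the node at $s_o=\min\{s_k,s_*\}$. Concavity gives $\delta_i\le R(s_k)/s_k\le R(s_o)/s_o$, so
\begin{equation}\label{eq:green}
\delta_i\le f_+\Big(\frac{G_{o*}}{G^0_{o*}}-1\Big)\,.
\end{equation}
It remains to bound this ratio of Green functions.

\emph{Bound (A).} The matrices $A$ and $K=A-m_h^2\nu$ are tridiagonal with the same off-diagonal entries. Cramer's rule gives
\begin{equation}\label{eq:cramer}
\frac{G_{o*}}{G^0_{o*}}=\frac{\det K_{<o}}{\det A_{<o}}\,\frac{\det K_{>*}}{\det A_{>*}}\,\frac{\det A}{\det K}\,,
\end{equation}
where the subscripts select the nodes before $o$ or after $*$. The first two factors are at most one, because $0\prec K\preceq A$. The last equals $\prod_{k\le n}(1-m_h^2/\hat M_k^2)^{-1}$, which is at most $P_A$ by Eq.~(\ref{eq:heavier}).

\emph{Bound (B).} Introduce $y_k=\frac12\ln[s_k/(1-s_k)]$ and multiply $A$, $\nu$ and $K$ on both sides by ${\rm diag}\sqrt{s_k(1-s_k)}$. We denote the results by a tilde. The ratio in Eq.~(\ref{eq:green}) is unchanged, and $(\tilde A^{-1})_{kl}=e^{-|y_k-y_l|}$. Explicitly,
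\begin{align}\label{eq:At}
2u^T\tilde Au&=u_{\rm first}^2+u_{\rm last}^2+\sum_{\rm links}E\,,\\
E&=\frac{(u^2+u'^2)\cosh\Delta-2uu'}{\sinh\Delta}\,.\nonumber
\end{align}
Here $u,u'$ are the values at the ends of a link and $\Delta$ is its length in $y$. Note that $E\ge|u^2-u'^2|$, since $e^{\pm\Delta}u^2+e^{\mp\Delta}u'^2\ge2uu'$.

Let $g=\tilde K^{-1}e_*$ and $u_k=e^{\theta_k}g_k$. We take $\theta=0$ at and after the node $*$. Moving from $*$ to $o$, it increases by $\gamma(\Delta)$ across each link, and it is constant before $o$. Multiply $\tilde Kg=e_*$ by $e^{2\theta}g$ and use Eq.~(\ref{eq:Anu}):
\begin{equation*}
u_*=u^T(\tilde A^\gamma-m_h^2\tilde\nu)u\ge u^T\big[\tilde A^\gamma-(1-\kappa^2)\tilde A\big]u\,.
\end{equation*}
The matrix $\tilde A^\gamma$ differs from $\tilde A$ only on the links between $o$ and $*$, where $2uu'$ is replaced by $2uu'\cosh\gamma$.

Because $\cosh\gamma-1=\kappa^2(\cosh\Delta-1)$, each of these links contributes $\frac12\kappa^2(u-u')^2\coth\Delta\ge0$ to the right side. All other terms are $\kappa^2/2$ times those in Eq.~(\ref{eq:At}). Using $E\ge|u^2-u'^2|$ and telescoping, they add up to at least $\frac12\kappa^2(u_o^2+u_*^2)$. Thus $u_*\ge\kappa^2u_ou_*$. Since $u_*>0$, we get $u_o\le\kappa^{-2}$, or
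\begin{equation}\label{eq:agmon}
\frac{G_{o*}}{G^0_{o*}}\le\frac1{\kappa^2}\exp\sum\big[\Delta-\gamma(\Delta)\big]\,,
\end{equation}
where the sum runs over the links between $o$ and $*$.

There are at most $n-1\le N-2$ such links, because $s_*\le s_n$. If there are any, then $s_o\ge p_i$, so $y_o\ge-\ln\tan\beta_i$. Since $y_*\le\frac12\ln(f_-/f_+)$, their total length is at most $\ln T$. The derivative
\begin{equation*}
\gamma'(\Delta)=\frac{\kappa\cosh(\Delta/2)}{\sqrt{1+\kappa^2\sinh^2(\Delta/2)}}
\end{equation*}
increases from $\kappa$ to $1$. So $\Delta-\gamma(\Delta)$ is increasing and concave, and it vanishes at zero. By Jensen's inequality the sum in Eq.~(\ref{eq:agmon}) is at most $(N-2)[\Delta_0-\gamma(\Delta_0)]$, which proves Eq.~(\ref{eq:PB}).

Finally, $\partial\gamma/\partial\ln\kappa=2\tanh(\gamma/2)\le2\tanh(\Delta/2)$, and $\gamma=\Delta$ at $\kappa=1$. Integrating gives $\Delta-\gamma\le-\tanh(\Delta/2)\ln\kappa^2$, and Eq.~(\ref{eq:simple}) follows.

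\noindent
\mysection{Appendix: Models that saturate the bounds}
Choose VEVs $v_j>0$, a symmetric $L$ with $L\vec v=0$ and $M_1^2>m_h^2(1+f_+f_-)$, and numbers $f_j\in[-f_-,f_+]$ with $\sum_jp_jf_j=0$. Solve Eq.~(\ref{eq:master}) for $\delta$ and set $Z=1-\sum_jp_jf_j\delta_j$. We have $Z>0$, since $\sum_jp_jf_j\delta_j\le m_h^2|b|^2/(M_1^2-m_h^2)<1$. With $\ell_j=1-f_j$, consider
\begin{equation}
V=\sum_{i,j}L_{ij}H_i^\dag H_j+\frac{m_h^2}{2Zv^2}\Big[\sum_j\ell_j\Big(|H_j|^2-\frac{v_j^2}{2}\Big)\Big]^2.
\end{equation}
Up to a constant this has the form~(\ref{eq:V}), with $\lambda_{ij}=m_h^2\ell_i\ell_j/(Zv^2)$ and $\lambda'=\lambda''=0$. It is nonnegative and vanishes only on the gauge orbit of the chosen vacuum. Since $\sum_jp_j\ell_j(1+\delta_j)=Z$, it has a state of mass $m_h$ with the prescribed $\delta_j$ and $\ell_j$. That state is the lightest, because $\mathcal M^2\succeq L$.

It remains to choose $L$ and the VEVs. In all three cases we take $f_j=f_+$ for $j<N$, $f_N=-f_-$ and $p_N=f_+/(f_++f_-)$, and we consider $\delta_1$. Models for the lower bounds follow by reversing the sign of $f$.

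\emph{Case (A).} For a chain, Eq.~(\ref{eq:string}) holds with the doublets in their natural order and $\nu_k=1/w_{k,k+1}$. If $f_j=1-\ell$ for $j<N$, then $\Sigma_k=(1-\ell)s_k$. Equation~(\ref{eq:green}) becomes an equality with $f_+\to1-\ell$, and with $o$ and $*$ the first and last nodes. The first two factors in Eq.~(\ref{eq:cramer}) are then absent. This proves Eq.~(\ref{eq:chain}), for either sign of $1-\ell$.

Any $N$ distinct real numbers are the eigenvalues of a symmetric tridiagonal matrix with negative off-diagonal entries. The squared last components of its unit eigenvectors can be prescribed as any positive numbers with unit sum~\cite{dBG}. We apply this to $0,M_1^2,\dots,M_{N-1}^2$ and assign $p_N$ to the zero mode. That mode is positive by the Perron--Frobenius theorem, so it defines the VEVs, and $\delta_1=f_+(P_A-1)$.

\emph{Case (B).} Take a chain with $y_1,\dots,y_{N-1}$ equally spaced from $-\ln\tan\beta_1$ to $\frac12\ln(f_-/f_+)$. The spacing is $\Delta_0$. Choose $M_1^2\tilde\nu_k=\sum_l\tilde A_{kl}$, which is $\tanh(\Delta_0/2)$ at interior nodes and $\frac12[1+\tanh(\Delta_0/2)]$ at the ends. The constant vector is then a positive eigenvector of $\tilde\nu^{-1}\tilde A$, so $M_1^2$ is the lowest eigenvalue.

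Write $\gamma=\gamma(\Delta_0)$, $\zeta=\gamma'(\Delta_0)$ and $m=N-2$. The interior rows of $\tilde Kg=e_*$ read $g_{k+1}+g_{k-1}=2g_k\cosh\gamma$. The first row selects $g_{1+j}=g_1(\cosh j\gamma+\zeta\sinh j\gamma)$, and the last row fixes $g_1$. The result is $\delta_1=f_+(P-1)$ with
\begin{equation}
P=\frac{T/\kappa^2}{\cosh m\gamma+\frac12(\zeta+\zeta^{-1})\sinh m\gamma}\ge\frac{4\zeta\,P_B}{(1+\zeta)^2}\,.
\end{equation}
Since $\kappa\le\zeta\le1$, this proves Eq.~(\ref{eq:gap}).

\emph{Case (C).} Take $N=3$ and any $p_1<1-p_3$, that is, any $T>1$. Then $a\cdot b=f_+$ and $|a||b|=f_+T$. Let $L$ have eigenvalues $M_1^2$ and $M_2^2$ along $a/|a|+b/|b|$ and $a/|a|-b/|b|$. Equation~(\ref{eq:ab}) gives
\begin{equation}
\delta_1=\frac{f_+m_h^2}{2}\Big[\frac{T+1}{M_1^2-m_h^2}-\frac{T-1}{M_2^2-m_h^2}\Big].
\end{equation}
This tends to $f_+(P_C-1)$ as $M_2\to\infty$, and it grows linearly with $T$ for any $M_2>M_1$. At large $T$ it exceeds bound (A), so the vacuum is then frustrated.

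\end{document}
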